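\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cC{{\mathcal C}}
\def\Hom{{\mathrm{Hom}}}
\def\sHom{{\mathcal Hom}}
\def\Pf{{\mathrm{Pf}\,}}
\def\Prym{{\mathrm{Prym}}}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title{Orthogonal curvilinear coordinate systems and the Riemann--Schottky
problem for ramified double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove a converse to Krichever's construction of orthogonal curvilinear
coordinates. We then use it to characterize, among simple abelian varieties, the
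Prym varieties of double coverings with $2n\geq 6$ branch points.

The Lam\'e equations, which describe orthogonal coordinates in the flat
$n$-space, were integrated by Zakharov \cite{Z} with the dressing method.
Krichever \cite{K} found their solutions in theta functions. For the Euclidean
metric his spectral curve carries an involution with $2n$ fixed points, and the
equations are linearized on its Prym variety. Mironov and Taimanov \cite{MT}
extended the construction to singular curves, and torsion-free sheaves were
added in \cite{MST}. All these results lead from a curve to a coordinate
system. They leave open whether all solutions in abelian functions are
obtained, and which abelian varieties carry the theta-functional solutions.

For the KP and Toda equations the first question was answered by Krichever and
Shiota \cite{KS1,KS2}. The second one is, for KP, the Novikov conjecture proved
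by Shiota \cite{Sh}. For Prym varieties of coverings with two branch points a
local characterization is due to Taimanov (see \cite{T}) and a global one to
Krichever \cite{K2}. Unramified coverings were treated by Grushevsky and
Krichever \cite{GK}. In these cases the Prym variety is principally polarized.
If a curve of genus $g$ is covered with $2n\geq6$ branch points, the
polarization has type $(1,\dots,1,2,\dots,2)$ with $n-1$ units and $g$ twos.
The Torelli theorem is known for such varieties \cite{MP,NO}, and they appear
in other problems of finite-gap integration \cite{She}. However, we know of no
characterization of them except for $g=0$, where they are hyperelliptic
Jacobians and Mumford's theorem \cite{M3} applies.

In \S 3 we show that for $n\geq 3$ the frame of an orthogonal coordinate system
comes from a spectral curve, possibly singular, as soon as it consists of
abelian functions and the coordinate lines are Zariski dense in the abelian
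variety (Theorem \ref{th1}). Nothing is assumed about the poles of the frame.

In \S 4 we consider an abelian variety of the type above. We arrange the
$2^{n-1}$ theta functions of the dual polarization into a spinor. We prove that
a simple variety is a Prym variety if and only if, for some period matrix, this
spinor is pure and defines the frame of an $n$-orthogonal coordinate system
(Theorem \ref{th2}). This holds for all $n\geq3$ and $g\geq0$. As in the
unramified case, one has to admit curves with nodes fixed by the involution.
For nonsimple varieties we prove only the necessity of these conditions. The
unknown vectors enter the conditions linearly, so the answer can be written in
theta constants (\S 5). For six branch points it says that three explicit
matrices do not have full column rank.

The plan of passing from a formal wave solution to an algebraic curve is that
of \cite{Sh,K2,KS1}. The use of the Fourier--Mukai transform for
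Baker--Akhiezer functions goes back to Nakayashiki \cite{N} and Rothstein
\cite{R}, and the isotropic subspaces of \S 2.3 to Mumford \cite{M1}. Our main
tool is to replace the frame by its graph, a family of Lagrangian subspaces.
This family has no singularities in codimension one, so no analysis of poles
is needed.

\section{Frames, Prym varieties and spinors}

\subsection{Abelian frames}

Let $x(u^1,\dots,u^n)$ be an orthogonal coordinate system with the metric
$\sum H_i^2(du^i)^2$. The unit vectors $e_i=\partial_ix/H_i$ satisfy
\begin{equation}\label{frame}
\partial_je_i=\beta_{ij}e_j,\qquad i\neq j,
\end{equation}
where $\beta_{ij}=\partial_iH_j/H_i$. For an orthonormal frame, (\ref{frame})
means that $(\partial_ke_i,e_j)=0$ for distinct $i,j,k$. The compatibility
conditions are the Lam\'e equations
\begin{equation}\label{lame}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_i\beta_{ij}+\partial_j\beta_{ji}+\sum_{k\neq i,j}\beta_{ki}\beta_{kj}=0 .
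\end{equation}
Given the frame, all coordinate systems with this frame are found from the
linear equations $\partial_iH_j=\beta_{ij}H_i$, $dx=\sum H_ie_idu^i$. We work
over $\C$, and all scalar products are bilinear.

Let $A=\C^d/\Pi$ be an abelian variety and $\wh A={\rm Pic}^0A$. Let $\partial_i$
be the derivative along $U_i\in\C^d$. An {\it abelian frame} is a
meromorphic orthogonal $n\times n$ matrix $E(z)$ on $\C^d$ whose rows $e_i$
satisfy (\ref{frame}) and for which
$$
E_{ik}(z+\lambda)=\chi_i(\lambda)\chi_{n+k}(\lambda)E_{ik}(z),\qquad\lambda\in\Pi,
$$
with some characters $\chi_1,\dots,\chi_{2n}:\Pi\to\{\pm1\}$. Then
$E(z+\sum u^iU_i)$ is the frame of an orthogonal coordinate system for generic $z$.

We call $U$ {\it dense} if $\C U$ is Zariski dense in $A$. On a simple abelian
variety every $U\neq0$ is dense. A dense vector is not tangent to a proper
subvariety of $A$ at its generic point. In particular, the derivative along
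it raises the order of a pole along any divisor of $A$.

Let $\eta_a$ be the flat line bundle defined by $\chi_a$. The bundle
$\cV=\eta_1\oplus\dots\oplus\eta_{2n}$ carries the quadratic form $\sum s_a^2$.
In local formulas we trivialize it by flat orthonormal sections
$v_1,\dots,v_{2n}$. Throughout, $i,j,k\leq n$ and $a\leq 2n$. We put
$$
\ell_i=v_i+\sqrt{-1}\sum_kE_{ik}v_{n+k}
$$
and denote by $\Lambda\subset\cV$ the sheaf of holomorphic sections of the form
$s=\sum s_i\ell_i$. The quotient $\cV/\Lambda$ has no torsion. Hence, outside a
closed set $Z$ of codimension at least two, $\Lambda$ is a subbundle. Its
fibers are Lagrangian: $\Lambda_z^\perp=\Lambda_z$.

\subsection{Prym varieties \cite{M2,B}}

Let $\wt\Gamma$ be a smooth connected curve with Jacobian $(J,\Theta)$. Let
$\sigma$ be an involution with $2\wt n>0$ fixed points and
$\pi:\wt\Gamma\to\wt\Gamma_0$ the quotient map.

\begin{itemize}
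\item
{\sl The Prym variety $B=(1-\sigma^*)J$ has dimension
$d=g(\wt\Gamma_0)+\wt n-1$. We have $\chi(\Theta|_B)=2^{d-\wt n+1}$ and
$\wh B=J/\pi^*J(\wt\Gamma_0)$. The canonical bundle of $\wt\Gamma$ is the
pull-back of a bundle of degree $2g(\wt\Gamma_0)-2+\wt n$, and the sections of
the latter are the anti-invariant differentials.}
\end{itemize}

For a set $I$ of fixed points of even cardinality let $[I]\in\wh B$ be the class
of any divisor $\sum_{p\in I}\pm p$ of degree zero. This class is additive with
respect to the symmetric difference, and
\begin{equation}\label{rel}
[I]=0\ \mbox{ only if $I$ is empty or consists of all fixed points.}
\end{equation}
Indeed, if $\sum\pm p=\pi^*D+(h)$, then $\sigma^*h=\pm h$. So the orders of $h$
at all fixed points have the same parity.

We call a reduced irreducible projective curve $\Gamma$ with an involution
$\sigma$ {\it admissible} if its only singularities are nodes and $\sigma$
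preserves each branch at each node. Suppose that there are $m$ nodes and
$2n\geq 6$ nonsingular fixed points, and that $\Gamma/\sigma$ has arithmetic
genus $g$. On the normalization $\wt\Gamma$ we have $\wt n=n+m$. We define
$\Prym(\Gamma)$ as the identity component of $\ker(1+\sigma^*)$ in the
generalized Jacobian $J(\Gamma)$.

The involution acts trivially on the torus $(\C^*)^m\subset J(\Gamma)$. Hence
$\Prym(\Gamma)\to B$ is an isogeny of degree at most $2^m$. The dual isogeny
kills $[p',p'']$ whenever $p',p''$ lie over a node. By (\ref{rel}) these $m$
classes are independent, so they generate its kernel and the degree is $2^m$.
We polarize $\Prym(\Gamma)$ by the pull-back $\Xi$ of $\Theta$. Thus
$$
\dim\Prym(\Gamma)=d=g+n-1,\qquad \chi(\Xi)=2^{d-n+1}.
$$

Now let $\Gamma$ be any reduced irreducible projective curve, with dualizing
sheaf $\omega$. Let a homomorphism $f:A\to J(\Gamma)$ be given by a line bundle
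$\cP$ on $A\times\Gamma$ whose restrictions to the fibers $A\times p$ lie in $\wh A$. We
write $\wt f:A\to J=J(\wt\Gamma)$ for the induced map, and
$\cF_z=\cF\otimes\cP_z$ for a sheaf $\cF$ on $\Gamma$. If $\cF$ is torsion-free
of rank one and $H^1(\cF_z)=0$ outside a set of codimension at least two, then
\begin{equation}\label{c1}
c_1\big({\rm pr}_{A*}(\cP\otimes\cF)\big)=-\wt f^*\Theta .
\end{equation}
For a line bundle on $\wt\Gamma$ this is the formula for the Picard bundle
\cite[Ch.~VII--VIII]{ACGH}. In general $\cF$ differs from the direct image of
such a bundle by a sheaf of finite length, which does not contribute to $c_1$.

\subsection{Krichever's construction \cite{K,MT}}

We need this construction in the following form.

\begin{proposition}\label{direct}
The Prym variety $A$ of an admissible curve with $2n\geq6$ nonsingular fixed
points carries an abelian frame with nonzero $U_i$ and $c_1(\Lambda)=-\Xi$. For
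$|I|$ even, the character $\prod_{a\in I}\chi_a$ is trivial only if
$I=\emptyset$ or $I=\{1,\dots,2n\}$.
\end{proposition}

{\it Proof.}
Let $p_1,\dots,p_{2n}$ be the nonsingular fixed points, and put $P_i=p_i$,
$Q_k=p_{n+k}$. Normalize the universal bundle $\cP$ on $A\times\Gamma$ to be
trivial on $A\times p_1$. Then $\cP\otimes\sigma^*\cP$ is trivial, so the
bundles $\eta_a=\cP|_{A\times p_a}$ have trivial squares. The product
$\prod_{a\in I}\eta_a$ is the image of $[I]$ in $\wh A$. Hence the last
assertion follows from (\ref{rel}).

Choose a meromorphic differential on $\wt\Gamma_0$ with simple poles at all
branch points and opposite residues at each pair coming from a node. Its
pull-back $\Omega$ is a meromorphic section of $\omega(\sum p_a)$ which
generates this bundle at all fixed points. So its divisor has the form
$D+\sigma D$. Put $\cF=\cO(D)$; then $\chi(\cF)=n$. For $s,t\in H^0(\cF_z)$ the
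product $s\,\sigma^*t\,\Omega$ is a section of $\omega(\sum p_a)$. Let $s_a$ be
the value $s(p_a)$ multiplied by a square root of ${\rm res}_{p_a}\Omega$. The
residue theorem gives $\sum s_at_a=0$.

Suppose that $s\neq0$ vanishes at $P_1,\dots,P_n$. Then $s\,\sigma^*s\,\Omega$
comes from the $d$-dimensional space $H^0(\omega_{\Gamma/\sigma}(\sum Q_k))$.
Its class in $\PP^{d-1}$ determines the divisor of $s$ on $\wt\Gamma$, and hence
$z$, up to finitely many choices. So there is no such $s$ for generic $z$. If
$s$ vanishes at all $p_a$, the same argument with $H^0(\omega_{\Gamma/\sigma})$
confines $z$ to a set of dimension at most $g-1=d-n$. Outside this set
$H^1(\cF_z)=0$ by duality, and $H^0(\cF_z)$ is a Lagrangian subspace
$\Lambda_z\subset\cV_z$. For generic $z$ it projects isomorphically onto the
first $n$ coordinates, which defines $E(z)$. By (\ref{c1}), $c_1(\Lambda)=-\Xi$.

Let $k_j^{-1}$ be an odd local parameter at $P_j$ and let
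$U_j\in H^1(\Gamma,\cO)$ be the class of $k_j$. It is nonzero and
anti-invariant, so it is tangent to $A$. Sections of $\cF_{z+\sum u^jU_j}$ are
the Baker--Akhiezer functions, i.e., the sections $\psi$ of $\cF_z$ outside
the points $P_j$ for which $\psi e^{-u^jk_j}$ is holomorphic at $P_j$. Since $k_j$ is odd,
this description respects the products $s\,\sigma^*t$. Let $\psi_i$ correspond
to $\ell_i$. For $j\neq i$ the derivative $\partial_j\psi_i$ is again a
Baker--Akhiezer function, and its leading terms vanish at all $P_l$, $l\neq j$.
Hence $\partial_j\psi_i=\beta_{ij}\psi_j$. Evaluation at the points $Q_k$ gives
(\ref{frame}). \hfill$\Box$

\subsection{Pure spinors \cite{C}}

On the exterior algebra with generators $\xi_1,\dots,\xi_n$ the operators
$$
\gamma_j=\xi_j+\partial/\partial\xi_j,\qquad
\gamma_{n+j}=\sqrt{-1}\,(\xi_j-\partial/\partial\xi_j)
$$
anticommute and have unit squares. Let $S$ be the even part of this algebra.
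It has the monomial basis $\xi_I$, where $I\subset\{1,\dots,n\}$ and $|I|$ is even. A
spinor $q=\sum q_I\xi_I\neq0$ is {\it pure} if the space
$\Lambda(q)=\{s\in\C^{2n}:\sum s_a\gamma_aq=0\}$ has dimension $n$.

\begin{itemize}
\item
{\sl Pure spinors form an intersection of quadrics in $\PP(S)$. The map
$q\mapsto\Lambda(q)$ identifies it with one of the two families of Lagrangian
subspaces, and orthogonal maps of determinant $-1$ interchange the families.
The tautological bundle has determinant $\cO(-2)$.}

\item
{\sl Let $q_\emptyset=1$ and let $M$ be the skew-symmetric matrix with
$M_{ij}=q_{\{i,j\}}$ for $i<j$. Then $q$ is pure if and only if $q_I=\Pf M_I$
for all $I$, where $M_I$ is the principal submatrix. In this case $\Lambda(q)$
is spanned by the rows of $(1-M,\ \sqrt{-1}\,(1+M))$, and $\det(1-M)=\sum q_I^2$.}

\item
{\sl Let $K\cong(\Z/2)^{2n-2}$ be the group of diagonal orthogonal
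$2n\times2n$ matrices of determinant $1$, modulo $\pm1$. Its action on
Lagrangian subspaces is induced by the action of even products of the
$\gamma_a$ on $\PP(S)$. This projective representation is irreducible, and
commutators define a nondegenerate symplectic form on $K$. The operators
\begin{equation}\label{pauli}
\xi_I\mapsto(-1)^{|I\cap\{j\}|}\xi_I,\qquad
\xi_I\mapsto\xi_{I\triangle\{j,n\}},\qquad j<n,
\end{equation}
form a symplectic basis of $K$.}
\end{itemize}

\section{Spectral curves corresponding to abelian frames}

\begin{theorem}\label{th1}
Let $n\geq3$ and let $E$ be a nonconstant abelian frame on $A$ with dense
$U_1,\dots,U_n$. Then there exist

1) a reduced irreducible projective curve $\Gamma$ with an involution $\sigma$
and fixed points $p_i=P_i$, $p_{n+k}=Q_k$, where the $P_i$ are nonsingular and
differ from each other and from the $Q_k$, and every nonsingular fixed point is
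among the $p_a$;

2) a homomorphism $f:A\to J(\Gamma)$ with $\sigma^*f=-f$, given by a line bundle
$\cP$ with $\cP|_{A\times p_a}=\eta_a$, where $df(U_i)$ is a nonzero tangent
vector to the Abel image of $\Gamma$ at $P_i$;

3) a torsion-free sheaf $\cF$ of rank one and an epimorphism
$\rho:\cF\to\bigoplus_a\C_{p_a}$ with kernel isomorphic to
$\sigma^*\sHom(\cF,\omega)$,

\noindent
such that for $z\notin Z$ we have $H^1(\cF_z)=0$ and $\rho$ maps $H^0(\cF_z)$
isomorphically onto $\Lambda_z$.
\end{theorem}

{\sc Remark 1.}
Thus $\sqrt{-1}\,E_{ik}$ is the value at $Q_k$ of the Baker--Akhiezer function
$\psi_i$, as in \S 2.3. In the notation of \cite{K,MT} we have
$\cF=\cO(D+P-R)$, and 3) is the existence of a differential with divisor
$D+\sigma D+P-R-\sigma R-Q$. In the theorem the points $Q_k$ are allowed to be
singular and to coincide. For $n=2$ the equations (\ref{frame}) put no
restriction on $E$. The assumption $n\geq3$ is used in Lemma \ref{formal}.

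\subsection{Bloch solutions}

We start with two properties of the fibers $\Lambda_z$, $z\notin Z$.

(a) Every coordinate $s_a$ is a nonzero functional on $\Lambda_z$. Otherwise
the non-isotropic vector $v_a$ would lie in $\Lambda_z^\perp=\Lambda_z$.

(b) The functional $s_1$ is not proportional to both $s_2$ and $s_3$.
Otherwise $\Lambda_z$ would contain vectors $v_1-cv_2$ and $v_1-c'v_3$, whose
scalar product is $1$.

Let $\Lambda_j\subset\Lambda$ be the kernel of $s_j$. For $s\in\Lambda_j$ we put
$$
\nabla_js=\sum_{i\neq j}\big((\partial_js_i)\ell_i+s_i\beta_{ij}\ell_j\big).
$$
By (\ref{frame}),
\begin{equation}\label{nabla}
(\nabla_js)_a=\partial_js_a,\qquad a\neq j .
\end{equation}
The square of the remaining component equals
$-\sum_{a\neq j}(\partial_js_a)^2$, so this component is holomorphic too. Hence
$\nabla_j$ maps $\Lambda_j$ to $\Lambda$. It satisfies the Leibniz rule and, by
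(a), is determined by (\ref{nabla}).

Let $G$ be the algebraic group of tuples $(\alpha,D_1,\dots,D_n)$, where
$\alpha\in\wh A$ and $D_j$ is a connection on $\alpha$ along $U_j$. The $D_j$
differ from the components of a flat connection by constants, so they commute.
Let $\cP$ be the Poincar\'e bundle on $A\times\wh A$; we use the same letter for
its pull-backs. Locally on $\wh A$ we choose connections $D_j^0$ on $\cP$ and
write $D_j=D_j^0+k_j$. Allowing $k_j=\infty$ we obtain a projective variety
$\overline G$, which is a $(\PP^1)^n$-bundle over $\wh A$.

Let $\cM$ be a coherent sheaf on $\overline G$. A {\it Bloch solution} with
values in $\cM$ is a homomorphism $\varphi:\Lambda\to\cP\otimes\cM$ on
$A\times\overline G$ such that
\begin{equation}\label{bloch}
D_j\varphi(s)=\varphi(\nabla_js),\qquad s\in\Lambda_j,\quad j=1,\dots,n.
\end{equation}
Near $k_j=\infty$ the $j$-th equation is to be divided by $k_j$. In terms of
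$\psi_i=\varphi(\ell_i)$ the equations read $D_j\psi_i=\beta_{ij}\psi_j$, $i\neq j$.

Let $P_i\in\overline G$ be the point with $\alpha=\eta_i$, $k_i=\infty$ and
$D_j=\partial_j$ for $j\neq i$. Let $Q_k=(\eta_{n+k},\partial_1,\dots,\partial_n)$.
By (\ref{nabla}), each coordinate $s_a$ is a Bloch solution with values in
$\C_{p_a}$.

\begin{lemma}\label{univ}
There is a Bloch solution $\varphi$ with values in a coherent sheaf $\cU$ such
that, for every $\cM$, composition with $\varphi$ identifies $\Hom(\cU,\cM)$ with
the space of Bloch solutions with values in $\cM$.
\end{lemma}

{\it Proof.}
Let an ample divisor $H$ bound the poles of $E$ and of all $\beta_{ij}$. A
solution is determined by the sections $\psi_i$ of
$\cP\otimes\eta_i(H)\otimes\cM$. They are subject to linear conditions of two
kinds. The equations (\ref{bloch}) ask certain sections of
$\cP\otimes\eta_i(2H)\otimes\cM$ to vanish. Next, take an ample $H'$ such that
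$\Lambda(H')$ is globally generated. For each of its global sections $s$, the
section $\sum s_i\psi_i$ of $\cP(H+H')\otimes\cM$ has to lie in
$\cP(H')\otimes\cM$.

Ample bundles on $A$ have no higher cohomology. Hence the direct images of all
these sheaves on $\overline G$ are vector bundles tensored by $\cM$, and the
last one corresponds to a subbundle of the preceding one. So the solutions are the sections of the kernel of
$T\otimes\cM$, where $T$ is a map of vector bundles independent of $\cM$. We
take for $\cU$ the cokernel of the transpose of $T$. \hfill$\Box$

\begin{lemma}\label{formal}
Let $R_m=\C[w]/(w^{m+1})$. For every $m\geq0$ there are an $R_m$-point
$(\alpha,D_1,\dots,D_n)$ of $G$ and a homomorphism $\phi:\Lambda\to\alpha$,
equal modulo $w$ to $(\eta_1,\partial_1,\dots,\partial_n)$ and $s_1$, such that
(\ref{bloch}) holds for $\phi$ when $j\neq1$, and
\begin{equation}\label{rec}
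\phi(s)=w\big(\phi(\nabla_1s)-D_1\phi(s)\big),\qquad s\in\Lambda_1 .
\end{equation}
\end{lemma}

{\it Proof.}
For $m=0$ this follows from (\ref{nabla}). Given the data over $R_m$, extend the
point of $G$ to an $R_{m+1}$-point $(\alpha',D_j')$. Multiplication by $w$ maps
$\alpha$ to $\alpha'$. So the right-hand side of (\ref{rec}) defines a map
$\Lambda_1\to\alpha'$, which is $\cO_A$-linear by the Leibniz rule. By a
{\it lifting} we mean an extension $\phi':\Lambda\to\alpha'$ of this map, over
an open set in the complex topology, which reduces to $\phi$. By (a), liftings
exist locally outside $Z$. They extend across $Z$ by the Hartogs theorem
whenever they are given on the complement of $Z$ in an open set. Two liftings
differ by $w^{m+1}hs_1$ with a holomorphic function $h$.

Put $\psi_i=\phi(\ell_i)$ and $\psi_i'=\phi'(\ell_i)$. For $i\neq1$ we have
$\psi_i'=w(\beta_{i1}\psi_1-D_1\psi_i)$. For distinct $i,j\neq1$ the first
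equation in (\ref{lame}) gives
$$
D_j'\psi_i'=w\big(\beta_{ij}\beta_{j1}\psi_1+\beta_{i1}\beta_{1j}\psi_j
-D_1(\beta_{ij}\psi_j)\big)=\beta_{ij}\psi_j' .
$$
The remaining equations hold up to meromorphic functions $r_j$:
$$
D_j'\psi_1'-\beta_{1j}\psi_j'=w^{m+1}r_j,\qquad j\neq1 .
$$
For distinct $j,k\neq1$ we obtain
$D_k'D_j'\psi_1'=\beta_{1k}\beta_{kj}\psi_j'+\beta_{1j}\beta_{jk}\psi_k'
+w^{m+1}\partial_kr_j$. Hence $\partial_kr_j=\partial_jr_k$.

We claim that all $r_j$ are holomorphic. It is enough to check this near a point
$z\notin Z$. For $s\in\Lambda_j$ the expression
$D_j'\phi'(s)-\phi'(\nabla_js)=w^{m+1}r_js_1$ is holomorphic. By (b), for $j=2$
or $j=3$ there is $s\in\Lambda_j$ with $s_1(z)\neq0$. For this $j$ the function
$r_j$ is holomorphic, and then so is $\partial_jr_k=\partial_kr_j$. The poles
of $r_k$ lie on $H$, and $\partial_j$ would raise their order. This proves the
claim.

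Next, liftings exist near a generic point of any component of $Z$ of
codimension two. Choose a coordinate polydisc in which $Z=\{x=y=0\}$ and
$\partial_2=\partial/\partial x$. On the complement of $Z$ in this polydisc the
differences $h$ of local liftings define a class in $H^1(\cO)$. The functions
$\partial_2h$ are the differences of the corresponding holomorphic functions
$r_2$, so $\partial/\partial x$ kills this class. But this cohomology group
consists of Laurent series with negative powers of both $x$ and $y$, and
$\partial/\partial x$ is injective on it. So the class is zero, and a lifting
exists on the polydisc.

Thus liftings exist locally outside an algebraic set $Z'$ of codimension at least
three. Their differences define a class in $H^1(A\setminus Z',\cO)$. This group
equals $H^1(A,\cO)$ by Scheja's theorem \cite{Sc}. We twist $\alpha'$ by the line
bundle with transition functions $1+w^{m+1}h$, or by its inverse, and extend
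the connections anew. After this change the class is zero and there is a
lifting on the whole of $A$. Its functions $r_j$ are holomorphic on $A$, hence
constant. It remains to replace $D_j'$ by $D_j'-w^{m+1}r_j$. \hfill$\Box$

\begin{lemma}\label{inf}
The support of $\cU$ meets $\overline G\setminus G$ exactly at $P_1,\dots,P_n$.
Near $P_i$ the sheaf $\cU$ is a line bundle on a smooth curve with local
parameter $k_i^{-1}$.
\end{lemma}

{\it Proof.}
Consider a nonzero solution at a point with, say, $k_1=\infty$. It vanishes on
$\Lambda_1$, so $\psi_j=0$ for $j\neq1$. By (a) and the Hartogs theorem it is
the composition of $s_1$ with a nonzero map $\eta_1\to\alpha$, which must be an
isomorphism. For $j\neq1$ we have $k_j\neq\infty$, since otherwise $\psi_1=0$.
The equation $D_j\psi_1=0$ now gives $D_j=\partial_j$. So the point is $P_1$ and
the fiber of $\cU$ there is one-dimensional. Hence $\cU\cong\cO_Y$ near $P_1$
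for a subscheme $Y$.

The same argument applies to the universal solution over any Artinian
subscheme of $Y\cap\{k_1^{-1}=0\}$ at $P_1$. It shows that $\alpha$ and the
$D_j$, $j\neq1$, are constant on this subscheme, which is therefore a reduced
point. So $k_1^{-1}$ generates the maximal ideal of $\cO_{Y,P_1}$.

By Lemma \ref{formal}, the $R_m$-point $(\alpha,D_1+w^{-1},D_2,\dots,D_n)$ of
$\overline G$ carries a solution which is nonzero modulo $w$. Hence it lies in
$Y$, and $k_1^{-1}=w+O(w^2)$ on it. Thus $\cO_{Y,P_1}$ maps onto every $R_m$ and
is a discrete valuation ring. \hfill$\Box$

\subsection{Reconstruction of the frame}

Let $\Gamma$ be the union of the components of the support of $\cU$ passing
through the points $P_i$, with the reduced structure. It is a projective curve.
Let $\cF$ be $\cU|_\Gamma$ modulo torsion, let $\kappa:\Gamma\to\wh A$ be the
projection, and let $P=\sum P_i$. We put
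$$
W_m={\rm pr}_{A*}\big(\cP\otimes\cF(mP)\big),\qquad W=\bigcup_mW_m .
$$
The commuting operators $D_i$ act on $W$. The universal solution gives a map
$\varphi:\Lambda\to W_0$. It is injective, because the value of $\varphi(s)$ at
$P_i$ is $s_i$. The section $D_i^m\varphi(s)$ has the leading term $s_ik_i^m$ at
$P_i$ and no other poles. Let $W'\subset W$ be the subsheaf generated by
$\varphi(\Lambda)$ under the $D_i$. By (a), outside $Z$ we have
\begin{equation}\label{sum}
W=W'+W_0 .
\end{equation}
For the same reason, outside $Z$ and for $m\geq1$ all leading terms of order
$m$ at $P$ are realized by sections of $W_m$. So the sheaves
$R^1{\rm pr}_{A*}(\cP\otimes\cF(mP))$, $m\geq0$, are isomorphic there. They vanish
for large $m$, since $P$ is ample. Thus $H^1(\cF_z)=0$ for $z\notin Z$, and
$H^0(\cF_z)$ is the fiber of $W_0$ at such points.

We use two known theorems (see \cite[Theorem 2.2]{Mu2} and
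\cite[Theorem 4.17]{Mu1}).

\begin{itemize}
\item
{\sl The functor $\Phi=R\,{\rm pr}_{A*}(\cP\otimes\,\cdot\,)$ is an equivalence
of the bounded derived categories of coherent sheaves on $\wh A$ and on $A$.}
\item
{\sl A vector bundle on $A$ which is isomorphic to all its translates is a
successive extension of line bundles from $\wh A$.}
\end{itemize}

\begin{lemma}\label{mukai}
Let $p=(\alpha,D_1,\dots,D_n)\in G$. Every homomorphism $\lambda:W\to\alpha$
commuting with the $D_i$ is induced by a homomorphism $\cF\to\C_p$.
\end{lemma}

{\it Proof.}
We have $\alpha=\Phi(\C_\alpha)$ and $W_m=\Phi(\kappa_*\cF(mP))$ for large $m$.
Hence $\lambda$ is induced by a unique $\cO_{\wh A}$-linear map
$\wh\lambda:\kappa_*(\cF|_{\Gamma\setminus P})\to\C_\alpha$. Near $\alpha$ write
$D_i=D_i^0+k_i$. Any induced map commutes with $D_i^0$. So
$\wh\lambda\circ(k_i-k_i(p))$ induces the zero map, and hence vanishes. This
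means that $\wh\lambda$ is $\cO_G$-linear as a map to $\C_p$. \hfill$\Box$

\begin{lemma}\label{iso}
The map $\varphi:\Lambda\to W_0$ is an isomorphism. Its inverse is induced by an
epimorphism $\rho:\cF\to\bigoplus\C_{p_a}$.
\end{lemma}

{\it Proof.}
Let $\cC$ be $W/W'$ modulo torsion. By (\ref{sum}) it agrees outside $Z$ with the
image of $W_0$. So it lies in the reflexive hull of this image and is coherent.
It carries the connection $D_1$, and hence is isomorphic to its translates
along $U_1$. Since $U_1$ is dense, the set where $\cC$ is not locally free is
empty, and the closed subgroup of translations preserving $\cC$ is $A$.

Suppose that $\cC\neq0$. Then $\Hom(\cC,\alpha)\neq0$ for some $\alpha\in\wh A$.
Choose connections $D_i$ on $\alpha$. The commuting operators
$\lambda\mapsto D_i\lambda-\lambda D_i$ have a common eigenvector in this
finite-dimensional space. Subtracting the eigenvalues from the connections on
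$\alpha$, we get a nonzero map $\lambda:W\to\alpha$ which commutes with the $D_i$
and satisfies $\lambda\varphi=0$. By Lemma \ref{mukai}, a nonzero map
$\cU\to\C_p$ then corresponds to the zero solution. This contradicts
Lemma \ref{univ}. So $\cC=0$.

By (\ref{bloch}), the rational sections of $W'$, and hence of $W$, are spanned
over $\C(A)$ by the $D_i^m\psi_i$, $m\geq0$. The leading terms at $P$ show that
these elements form a basis and that the $\psi_i$ span the rational sections of
$W_0$. So $\varphi$ is an isomorphism at the generic point.

The action of the $D_j$ in this basis is dictated by the equations
$D_j\psi_i=\beta_{ij}\psi_j$. For $a>n$ the coordinates $(\ell_i)_a$ satisfy the
same equations. Therefore $\varphi(s)\mapsto s_a$ extends to a map $\lambda_a$
from $W$ to the rational sections of $\eta_a$ with
$\lambda_aD_j=\partial_j\lambda_a$. It is regular on $W'$. By (\ref{sum}), the
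poles of its image along any prime divisor have bounded order. The image is
stable under $\partial_1$, so it has no poles. By Lemma \ref{mukai}, $\lambda_a$ is
induced by a map $\rho_a:\cF\to\C_{p_a}$. In particular, $Q_k\in\Gamma$.

For $i\leq n$ let $\rho_i$ be the evaluation at $P_i$. The map $\rho=(\rho_a)$ is
onto, since $s_{n+1},\dots,s_{2n}$ are linearly independent on $\Lambda$. It
induces a map $W_0\to\cV$ which is inverse to $\varphi$ at the generic point.
Both $W_0$ and $\cV/\Lambda$ are torsion-free, so this map is an isomorphism
onto $\Lambda$. \hfill$\Box$

\medskip

The bundle $\cP$ defines a homomorphism $f:A\to J(\Gamma)$. The connection $D_i$
on $\cP$ is regular outside $P_i$, and near $P_i$ it differs from a regular one
by $k_i$. Hence $df(U_i)\in H^1(\Gamma,\cO)$ is, up to sign, the class of the
principal part $k_i$. This class is the tangent vector to the Abel image at $P_i$.

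The curve $\Gamma$ is irreducible. Otherwise each component misses some $P_i$.
The homomorphism from $A$ to the Jacobian of its normalization then kills the
dense vector $U_i$ and is trivial. So $\kappa$ is locally constant, and
$\Lambda\cong W_0$ is a sum of bundles from $\wh A$. Its embedding into $\cV$ is
then constant, and so is $E$, contrary to the assumption. The same argument
shows that $df(U_i)\neq0$.

\subsection{The involution}

Put $\cF'=\ker\rho$ and $\cG=\sHom(\cF',\omega)$. There is an exact sequence
$$
0\to\sHom(\cF,\omega)\to\cG\stackrel{\rho'}{\longrightarrow}\bigoplus\C_{p_a}\to0,
$$
and $\chi(\cG)=-\chi(\cF')=n=\chi(\cF)$. For $z\notin Z$ we have $H^0(\cF'_z)=0$
and an exact sequence $0\to H^0(\cF_z)\to\cV_z\to H^1(\cF_z')\to0$. By Serre
duality, $H^1(\cG_{-z})=0$ and $\rho'$ maps $H^0(\cG_{-z})$ isomorphically onto
$\Lambda_z^\perp=\Lambda_z$. The inverse map extends across $Z$ to a
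homomorphism $\varphi':\Lambda\to\cP^{-1}\otimes\cG$.

If $s\in\Lambda_j$, then $\varphi'(s)$ vanishes at $P_j$. So its derivative by the
connection dual to $D_j$ is again a regular section. The components of this
derivative at $p_a$, $a\neq j$, are $\partial_js_a$. By (\ref{nabla}) it equals
$\varphi'(\nabla_js)$.

Let $\sigma$ be the inversion of $G$, extended to $\overline G$. It fixes all
$p_a$. We have shown that $\varphi'$ is a Bloch solution with values in
$\sigma^*\cG$. Lemma \ref{univ} gives a map $h:\cU\to\sigma^*\cG$ with
$\rho'h=\rho$. It is onto at $P_1$, so $\sigma(\Gamma)=\Gamma$ by Lemma \ref{inf}.
Hence $h$ factors through an injection $\cF\to\sigma^*\cG$. This injection is an
isomorphism, since the Euler characteristics agree, and it maps $\cF'$ onto
$\sigma^*\sHom(\cF,\omega)$. The involution changes the sign of the leading term
of $k_1$, so it is nontrivial on $\Gamma$. Also $\sigma^*\cP=\cP^{-1}$, so
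$\sigma^*f=-f$.

It remains to find the nonsingular fixed points. For rational sections $s,t$ of
$\cF$ let $b(s,t)$ be the differential obtained by applying $\sigma^*(ht)$ to
$s$. On $\sigma$-invariant open sets we have
$$
t\in\cF'\iff b(\cF,t)\subset\omega,\qquad
s\in\cF'\iff b(s,\cF)\subset\omega,
$$
the second equivalence by biduality. Since $\cF$ has rank one,
$\sigma^*b(t,s)=c\,b(s,t)$ for a rational function $c$. The two equivalences give
$c\cF'=\cF'$, so $c$ is constant. If $s$ generates $\cF$ at $P_1$, then $b(s,s)$
has a simple pole there, and comparing residues we get $c=1$. So every $b(s,s)$
is invariant, and has odd order at each nonsingular fixed point. At a
nonsingular fixed point different from all $p_a$ we would have $\cF'=\cF$, and a
local generator $s$ would give order zero. Theorem \ref{th1} is proved.

\section{Abelian varieties whose theta functions solve the Lam\'e equations}

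Let $n\geq3$, $g\geq0$, $d=g+n-1$, and let
$\Delta={\rm diag}(2,\dots,2,1,\dots,1)$ contain $n-1$ twos and $g$ units. For a
symmetric $d\times d$ matrix $\tau$ with ${\rm Im}\,\tau>0$ we put
$$
A_\tau=\C^d/(\Z^d+\tau\Delta^{-1}\Z^d),\qquad X_\tau=\C^d/(\Delta\Z^d+\tau\Z^d).
$$
The Hermitian form $2({\rm Im}\,\tau)^{-1}$ defines a polarization $\Xi$ on
$A_\tau$ of type $(1,\dots,1,2,\dots,2)$ with $g$ twos. Every polarized abelian
variety of this type has the form $A_\tau$. Let
$$
\theta[c](z,\tau)=\sum_{m\in\Z^d+c}\exp\big(\pi\sqrt{-1}\,(m,\tau m+2z)\big).
$$
For $I\subset\{1,\dots,n\}$ of even cardinality let $c_I$ be the vector with
$\frac12$ in the places $j\in I\setminus\{n\}$ and zeros elsewhere. The functions
$\theta_I=\theta[c_I]$ form a basis of sections of a line bundle $L_\tau$ on
$X_\tau$. The pull-back of $\Xi$ is the class of $L_\tau^2$. The variety $A_\tau$
is the quotient of $X_\tau$ by the group $K(L_\tau)$ of translations preserving
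$L_\tau$, so $A_\tau=\wh X_\tau$. We put
$$
q_\tau=\sum_I\theta_I\,\xi_I,\qquad
M_{ij}=-M_{ji}=\frac{\theta_{\{i,j\}}}{\theta_\emptyset}\quad(i<j),\qquad
E_\tau=(1-M)^{-1}(1+M),
$$
with $M_{ii}=0$, and consider two conditions on $\tau$.

\medskip

(A) {\sl The spinor $q_\tau$ is pure, i.e., $\theta_I=\theta_\emptyset\Pf M_I$
for all $I$, and $\sum\theta_I^2\not\equiv0$.}

(B) {\sl There are nonzero vectors $U_1,\dots,U_n\in\C^d$ such that the rows of
$E_\tau$ satisfy (\ref{frame}), i.e., $E_\tau(z+\sum u^iU_i)$ is the frame of an
$n$-orthogonal coordinate system for generic $z$.}

\begin{theorem}\label{th2}
1) The Prym variety of an admissible curve with $2n$ nonsingular fixed points
is isomorphic, as a polarized variety, to some $A_\tau$ with $\tau$ satisfying
(A) and (B).

2) If $\tau$ satisfies (A) and (B) and $A_\tau$ is simple, then $(A_\tau,\Xi)$ is
the Prym variety of an admissible curve with $2n$ nonsingular fixed points.
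\end{theorem}

In both directions we use the following observation. The group $K(L_\tau)$ is
generated by the first $n-1$ columns of the matrices $1$ and $\tau/2$.
Translations by these vectors act on $q_\tau$, up to scalar factors, by the
operators (\ref{pauli}). So the rational map $q_\tau:X_\tau\dashrightarrow\PP(S)$ is
equivariant with respect to an isomorphism $K(L_\tau)\cong K$.

\subsection{From a curve to theta functions}

Take the frame on $A=\C^d/\Pi$ given by Proposition \ref{direct}. All spaces
$\Lambda_z$, $z\in\C^d$, belong to one family. After changing the sign of one
coordinate if necessary, we may write $\Lambda_z=\Lambda(q(z))$ with
$q(z)\in\PP(S)$. The characters $\chi_a$ define a homomorphism $\Pi\to K$, which
is onto by Proposition \ref{direct}. Let $X\to A$ be the corresponding covering
with group $K$. The rational map $q:X\dashrightarrow\PP(S)$ is $K$-equivariant.

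Put $L=q^*\cO(1)$. The class of $L^2$ is the pull-back of $-c_1(\Lambda)=\Xi$. So
$L$ is ample and
$$
\chi(L)=2^{-d}\cdot2^{2n-2}\cdot2^{d-n+1}=2^{n-1}.
$$
The group $K$ preserves $L$ and has order $\chi(L)^2$, so $K=K(L)$. Hence $L$ has
type $\Delta$. The span of $q(X)$ is $K$-invariant and therefore equals $\PP(S)$.
Thus the components of $q$ form a basis of $H^0(L)$. In particular, the
commutator pairing on $K(L)$ is the symplectic form of \S 2.4.

The reduction ${\rm Sp}(2n-2,\Z)\to{\rm Sp}(2n-2,\Z/2)$ is onto. So we can choose
a symplectic basis of the lattice of $X$ which induces the basis
(\ref{pauli}) of $K(L)=K$. It identifies $X$ with $X_\tau$ and $(A,\Xi)$ with
$A_\tau$. After a translation we have $L=L_\tau$, and then $q=Tq_\tau$ for a
projective transformation $T$ commuting with $K$.

The commutator with a lift of $T$ is a character of $K$. Since the symplectic
form is nondegenerate, Schur's lemma gives $T\in K$. After one more translation
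we get $q=q_\tau$. So $q_\tau$ is pure. As $\Lambda_z$ is generically a graph
over the first $n$ coordinates, $\sum\theta_I^2\not\equiv0$ and $E=E_\tau$. This
proves 1).

\subsection{From theta functions to a curve}

We write $A,X,L$ for $A_\tau,X_\tau,L_\tau$. By the observation above, $E_\tau$ is
a nonconstant abelian frame on $A$. Its characters map $\Pi$ onto $K$, so the
bundles $\eta_a$ are pairwise distinct.

The system $|L|$ has no fixed part. Indeed, on a simple variety both the fixed
part and the moving part $L'$ would be ample. This would give
$h^0(L)=(L^d)/d!>(L'^d)/d!=h^0(L')$, which is impossible. So the pull-back of
$\det\Lambda$ to $X$ is $L^{-2}$, and $c_1(\Lambda)=-\Xi$.

Let $\Gamma,\sigma,f$ be given by Theorem \ref{th1}. The $2n$ points $p_a$ are
distinct, because $\kappa(p_a)=\eta_a$. By (\ref{c1}),
\begin{equation}\label{pol}
\wt f^*\Theta=\Xi .
\end{equation}
In particular, $\wt f$ has finite kernel, and $\wt\Gamma$ has genus at least
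$d\geq2$. We finish the proof in three steps.

\medskip

{\it Step 1: $\wt f(A)$ is the Prym variety $B$ of $(\wt\Gamma,\sigma)$.}
Identify $J$ with its dual, and let $\wh f:J\to\wh A=X$ be dual to $\wt f$. Let
$\phi_L:X\to A$ and $\phi_\Xi:A\to X$ be the polarization maps. Since $\Xi$ pulls
back to $L^2$, we have $\phi_L\phi_\Xi=2$. By (\ref{pol}), $\wh f\wt f=\phi_\Xi$.
So the symmetric endomorphism $N=\wt f\phi_L\wh f$ of $J$ satisfies $N^2=2N$, and
its image is $\wt f(A)$. Thus $\iota=1-N$ is an involution preserving $\Theta$. By
the Torelli theorem, $\iota=\pm\sigma_1^*$ for an automorphism $\sigma_1$ of
$\wt\Gamma$, and $\sigma_1^2=1$.

The tangent vector $d\wt f(U_1)$ to the Abel image at $P_1$ is an eigenvector of
$\iota$. So $\sigma_1$ fixes the image of $P_1$ under the canonical map. Composing
$\sigma_1$ with the hyperelliptic involution if necessary, we may assume that
$\sigma_1(P_1)=P_1$. The stabilizer of a point is cyclic, so $\sigma_1=1$ or
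$\sigma_1=\sigma$. Both $\iota$ and $\sigma^*$ equal $-1$ on $\wt f(A)$, which excludes
$\iota=1$ and $\iota=-\sigma^*$. If $\iota=-1$, then $\wt f(A)=J$ and $\sigma^*=-1$. In
all cases
\begin{equation}\label{norm}
N=1-\sigma^*,\qquad\wt f(A)=B .
\end{equation}
Let $\sigma$ have $2\wt n$ fixed points on $\wt\Gamma$. The isogeny $A\to B$ has
degree
$$
\chi(\Xi)/\chi(\Theta|_B)=2^m,\qquad m=\wt n-n .
$$
In particular, $\wt n\geq n\geq3$.

\medskip

{\it Step 2: all branches of $\Gamma$ are smooth, and two of them can meet only
at fixed points and with distinct tangents.}
For $p,p'\in\wt\Gamma$ we have $\kappa(p)-\kappa(p')=\pm\wh f(p-p')$. By
(\ref{norm}), the differential of $\kappa:\wt\Gamma\to\wh A$ is given by the
anti-invariant differentials. Since $\wt n\geq3$, they are the sections of a very
ample bundle on $\wt\Gamma_0$ (\S 2.2). So $\kappa$ is an immersion, and its
tangent directions at distinct fixed points are distinct.

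Let $\kappa(p)=\kappa(p')$ with $p\neq p'$. By (\ref{norm}), the divisors
$p+\sigma p'$ and $p'+\sigma p$ are linearly equivalent. If they are equal, then
$p$ and $p'$ are fixed points. If not, $\wt\Gamma$ is hyperelliptic. An involution
of such a curve with more than four fixed points is the hyperelliptic one. Then
$\sigma p'=\sigma p$, a contradiction. As $\kappa$ factors through $\Gamma$, Step 2
is proved.

\medskip

{\it Step 3: $\Gamma$ is admissible and $A=\Prym(\Gamma)$.}
For a fixed point $x\in\Gamma$ let $\mu_x$ be the number of branches at $x$. By
Step 2, $\sum\mu_x=2\wt n$. The classes $[p,p']$, where $p,p'$ lie over the same
point, belong to the kernel of $\wh B\to\wh A$, which has order $2^m$. Since $P_1$
occurs in none of these pairs, (\ref{rel}) gives $\sum(\mu_x-1)\leq m$.

If $x$ is not among the $p_a$, then it is singular by Theorem \ref{th1}. Hence
$\mu_x\geq2$, that is, $\mu_x\leq2(\mu_x-1)$. Put $e=\sum_a(\mu_{p_a}-1)\geq0$ and
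let $\sum'$ run over the fixed points other than the $p_a$. Then
$$
2m=e+{\sum}'\mu_x\leq e+2{\sum}'(\mu_x-1)\leq e+2(m-e)=2m-e .
$$
So $e=0$, and there are exactly $m$ other fixed points, each with $\mu_x=2$. By
Step 2 they are nodes, and $\Gamma$ is admissible with $2n$ nonsingular fixed
points. The isogeny $A\to B$ factors through $f:A\to\Prym(\Gamma)$. Both $A\to B$
and $\Prym(\Gamma)\to B$ have degree $2^m$, so $f$ is an isomorphism. By
(\ref{pol}) it respects the polarizations. Theorem \ref{th2} is proved.

\medskip

{\sc Remark 2.}
The nodes of an admissible curve can be smoothed together with the involution,
as in \cite{B}. A very general Prym variety of a ramified covering is simple
(see \cite[\S 1]{MP}; for $g=0$ this is the classical statement on hyperelliptic
Jacobians). So Theorem \ref{th2} determines the Prym locus, i.e., the closure of
the set of Prym varieties of smooth coverings with $2n$ branch points. It is the
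closure of the set of simple $A_\tau$ with $\tau$ satisfying (A) and (B).

{\sc Remark 3.}
Some assumption on $A_\tau$ is needed in 2). Appending an arbitrary diagonal
block to $\tau$ multiplies all $\theta_I$ by a common factor and preserves (A) and
(B). We do not classify the nonsimple solutions here.

\section{The equations in theta constants}

Let $\langle\ ,\ \rangle$ be the form on $S$ for which the $\xi_I$ are orthonormal,
and assume (A). Locally $q=q_\tau$ is a scalar multiple of $R\,\xi_\emptyset$,
where $R$ covers $E_\tau$ in the spin group generated by the $\gamma_i\gamma_j$,
$i,j\leq n$. This group preserves $\langle\ ,\ \rangle$. Hence the vectors $q$ and
$\gamma_i\gamma_jq$, $i<j$, are orthogonal and have equal squares. We also have
$(\partial_kR)R^{-1}=\frac12\sum_{i<j}(\partial_ke_i,e_j)\gamma_i\gamma_j$. So the
equations in (B) take the bilinear form
\begin{equation}\label{hirota}
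\langle\partial_kq,\ \gamma_i\gamma_jq\rangle=0\qquad\mbox{for distinct }i,j,k\leq n .
\end{equation}
Put $\wh\theta[\mu](z)=\theta[\mu](2z,2\tau)$. The addition formula reads
$$
\theta[c](z+y)\,\theta[c'](z-y)=\sum_\mu\wh\theta[\mu](z)\,\wh\theta[\mu-c'](y),
$$
where $\mu$ runs over $\frac12(c+c')+\frac12\Z^d$ modulo $\Z^d$. The functions
$\wh\theta[\mu]$ are linearly independent. Therefore the quadratic equations of
purity become linear relations between the constants $\wh\theta[\mu](0)$. For each
$k$, (\ref{hirota}) becomes a linear homogeneous system for $U_k$ alone, with
coefficients made of the gradients of the $\wh\theta[\mu]$ at $0$. So (B) says that
$n$ explicit matrices have rank less than $d$.

\medskip

{\sc Example 1. Six branch points.}
For $n=3$ every nonzero spinor is pure. Put
$c_1=c_{\{2,3\}}$, $c_2=c_{\{1,3\}}$, $c_3=c_{\{1,2\}}$, $c_0=0$, and
$\vartheta_k=\theta[c_k]$. The system (\ref{hirota}) consists of three equations
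$$
\vartheta_0\partial_k\vartheta_k-\vartheta_k\partial_k\vartheta_0+
\vartheta_i\partial_k\vartheta_j-\vartheta_j\partial_k\vartheta_i=0,
$$
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. By the addition formula
the left-hand side equals
$$
\sum_\mu\wh\theta[\mu](z)\;\partial_k\big(\wh\theta[\mu]+\wh\theta[\mu+c_i]\big)(0),
\qquad\mu\in\tfrac12c_k+\tfrac12\Z^d\ \ {\rm mod}\ \Z^d .
$$
Shifting $\mu$ by $c_i$ or $c_k$ changes the coefficient at most by a sign. Let
$T_k(\tau)$ be the $2^g\times(g+2)$ matrix with the rows
$$
{\rm grad}\,\big(\wh\theta[\tfrac12c_k+\nu]+\wh\theta[\tfrac12c_k+c_i+\nu]\big)(0),
\qquad\nu\in\{0\}^2\times\{0,\tfrac12\}^g .
$$
Theorem \ref{th2} now gives the following criterion.

\begin{itemize}
\item
{\sl A simple abelian variety of type $(1,1,2,\dots,2)$ is the Prym variety of an
admissible curve with six nonsingular fixed points if and only if it has the
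form $A_\tau$ with $\sum\vartheta_k^2\not\equiv0$ and
${\rm rank}\,T_k(\tau)\leq g+1$ for $k=1,2,3$.}
\end{itemize}

For $g\leq1$ the rank conditions hold automatically. This agrees with the count
of moduli, which gives $3=3$ for $g=0$ and $6=6$ for $g=1$. For $g=2$ the Prym
locus is a hypersurface in a ten-dimensional moduli space. Here the equations
$\det T_k(\tau)=0$, with $4\times4$ matrices, play the role of the Schottky relation.

\medskip

{\sc Example 2. Eight branch points.}
For $n=4$ purity is the single identity
$\theta_\emptyset\theta_{1234}-\theta_{12}\theta_{34}+\theta_{13}\theta_{24}
-\theta_{23}\theta_{14}=0$. It is equivalent to
$$
\big(\wh\theta[\mu]-\wh\theta[\mu+c_{12}]+\wh\theta[\mu+c_{13}]
-\wh\theta[\mu+c_{23}]\big)(0)=0,\qquad\mu\in\tfrac12c_{1234}+\tfrac12\Z^d .
$$
For $g=0$ this is the vanishing of one even theta constant, the classical
condition for a Jacobian of dimension three to be hyperelliptic. We do not know
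whether for $n\geq4$ and $g>0$ condition (A) alone implies (B).

\end{document}
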